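\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mO}{\mathbb{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fN}{\mathfrak{N}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Type}{Type}
\DeclareMathOperator{\eType}{eType}
\DeclareMathOperator{\SYB}{SYB}

\begin{document}
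\title[Components of Exotic Springer Fibres: a Short Proof]
{Components of Exotic Springer Fibres:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nandakumar, Rosso and Saunders attached an irreducible component of an exotic
Springer fibre to each standard bitableau, and showed that these components
exhaust the fibre and all have the same dimension. We give a short proof of
their theorem from the classification of orbits, linear algebra and textbook
algebraic geometry. The orbit of a pair $(v,x)$ is recorded by one partition,
the Jordan type of $x$ on $(\C[x]v)^\perp$, and the dimensions needed for the
induction can be read from its columns. This replaces both the case analysis in
coordinates and the use of the exotic Steinberg variety. Equidimensionality,
which the original proof takes from Kato's work, is proved directly on the fibre
by Spaltenstein's method of projective lines.
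\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Springer theory realises the irreducible representations of a Weyl group in the
top homology of Springer fibres, so it is natural to ask for a list of the
irreducible components of these fibres. For the general linear group,
Spaltenstein \cite{Spa76} found one by recording the Jordan type of a nilpotent
endomorphism along a flag. The record is a standard tableau, and the flags with
a given tableau are dense in one component.

For the symplectic group, the closest analogue of this picture comes from Kato's
exotic nilpotent cone \cite{Kat09}. Its points are pairs $(v,x)$, consisting of
a vector and a self-adjoint nilpotent endomorphism of a symplectic space of
dimension $2n$. Its orbits are indexed by the bipartitions $(\mu,\nu)$ of $n$,
as are the irreducible representations of the Weyl group. Kato showed that the
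top homology of the exotic Springer fibres $\cC_{(v,x)}$ realises these
representations. Restriction from rank $n$ to rank $n-1$ was studied by Shoji
and Sorlin \cite[Section 6]{SS} and, for the total cohomology, by Kim
\cite{Kim}.

The components themselves were described by Nandakumar, Rosso and Saunders
\cite[Theorem 2.12]{NRS}. A flag in $\cC_{(v,x)}$ gives a sequence of
bipartitions, which need not be a standard bitableau. Their theorem says that
the standard sequences nevertheless account for all the components, one each.
Their proof has three parts. A calculation in coordinates, divided into five
cases, treats the standard sequences. A count of the components of the exotic
Steinberg variety, which uses the dimensions of the orbits and the connectedness
of their stabilisers, excludes further components of top dimension. Finally,
Kato's theorem on exotic orbital varieties \cite[Theorem 7.1]{Kat11} excludes
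components of smaller dimension.

In this paper we prove the whole of that theorem, stated below as Theorem
\ref{mainthm}, without any of these three parts. The only result on the exotic
nilpotent cone that we assume is the classification of its orbits, which is
needed to state the theorem.

Here is the idea. The Jordan type of $x$ on $(\C[x]v)^\perp$ is
\[
\rho=(\mu_1+\nu_1,\ \nu_1+\mu_2,\ \mu_2+\nu_2,\ \nu_2+\mu_3,\ \ldots),
\]
and the corners of $\rho$ match the removable boxes of $(\mu,\nu)$. Reducing by
the first line of a flag shortens two rows $r>s$ of $\rho$, where $s=0$ is
allowed. The expected dimension of the fibre then falls by $(r+s-1)/2$, while
the line moves in a family of dimension at most $s$. Dimension is therefore lost
unless $s=r-1$, and this is exactly the case in which one box is removed from
$(\mu,\nu)$. So a single induction handles the standard and the non-standard
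sequences (Sections \ref{sec:strategy}--\ref{sec:proof}). In Section
\ref{sec:pencils} we show that the local dimension of $\cC_{(v,x)}$ is constant,
which finishes the proof.

Several ingredients come from earlier work, and we reprove each of them. The
induction on the first line is that of \cite{Spa76,NRS}. Rosso and Saunders
\cite[Section 2]{RS} proposed extending it to non-standard sequences, in the
setting of partial flags, and carried this out when $x^2=0$. The partition
$\rho$ comes from Achar--Henderson \cite{AH} and Travkin \cite{Tra}. The two
integers that govern a reduction appear in \cite[Lemmas 4.11 and 4.17]{NRS}. The
method of Section \ref{sec:pencils} is due to Spaltenstein \cite{Spa77} for
ordinary Springer fibres, and Kato's theorem is also an adaptation of the
classical argument. What we add is the dimension count in terms of $\rho$ alone.
It removes the need to evaluate the two integers, and it gives the strict
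inequality that takes the place of the Steinberg variety.

\section{Background and Notation}\label{sec:notation}

We work over $\C$ with the Zariski topology, and put $\dim\varnothing=-\infty$.
Let $V$ be a vector space of dimension $2n$ with a symplectic form
$\langle\,,\rangle$.

\begin{definition}
The \emph{exotic nilpotent cone} $\fN(V)$ consists of the pairs
$(v,x)\in V\times\End(V)$ such that $x$ is nilpotent and
$\langle xu,w\rangle=\langle u,xw\rangle$ for all $u,w\in V$.
\end{definition}

For such an $x$ we have
$\langle x^au,u\rangle=\langle u,x^au\rangle=-\langle x^au,u\rangle$, and so
\begin{equation}\label{eq:alt}
\langle x^au,u\rangle=0\qquad(u\in V,\ a\geq0).
\end{equation}

Partitions are padded with zeros. We write $\sigma^t_a$ for the length of column
$a$ of a partition $\sigma$, and $\Type(x,W)$ for the Jordan type of a nilpotent
operator $x$ on a space $W$. Let $\cQ_n$ be the set of \emph{bipartitions} of
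$n$, that is, pairs of partitions $(\mu,\nu)$ with $|\mu|+|\nu|=n$. We use
Kato's classification of orbits in the form given by Achar and Henderson.

\begin{theorem}[{\cite[Section 2 and Theorem 6.1]{AH}}]\label{thm:orbits}
The $\Sp(V)$-orbits $\mO_{(\mu,\nu)}$ in $\fN(V)$ are indexed by
$(\mu,\nu)\in\cQ_n$. Put $\lambda_i=\mu_i+\nu_i$. A pair $(v,x)$ lies in
$\mO_{(\mu,\nu)}$ exactly when $V=U\oplus U'$ for $x$-stable Lagrangian
subspaces $U,U'$, both of Jordan type $\lambda$, such that
$v=\sum_i x^{\nu_i}u_i$ for some Jordan basis
$\{x^au_i\mid 0\leq a<\lambda_i\}$ of $U$.
\end{theorem}

In this case we write $\eType(v,x)=(\mu,\nu)$ and call it the \emph{exotic
type}. If $I\subseteq V$ is isotropic and $x$-stable, and $v\in I^\perp$, then
$(v,x)$ induces a pair $(v_I,x_I)\in\fN(I^\perp/I)$, its \emph{reduction} by
$I$.

Let $\cF(V)$ be the variety of complete flags $F_\bullet=(F_i)_{0\leq i\leq2n}$
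in $V$ with $F_i^\perp=F_{2n-i}$.

\begin{definition}
The \emph{exotic Springer fibre} of $(v,x)\in\fN(V)$ is
\[
\cC_{(v,x)}=\{F_\bullet\in\cF(V)\mid v\in F_n,\ xF_i\subseteq F_{i-1}
\text{ for }1\leq i\leq 2n\}.
\]
Define $\Phi=\Phi_{(v,x)}:\cC_{(v,x)}\to\cQ_0\times\cdots\times\cQ_n$ by
\[
\Phi(F_\bullet)=\bigl(\eType(v_{F_n},x_{F_n}),\ \ldots,\
\eType(v_{F_1},x_{F_1}),\ \eType(v,x)\bigr).
\]
\end{definition}

\begin{remark}\label{rem:families}
As $I$ varies in an algebraic family, the spaces $I^\perp/I$ form a symplectic
vector bundle, which is locally trivial by the Gram--Schmidt process. In a local
trivialisation, reduction is a morphism to a fixed exotic nilpotent cone. Orbits
are locally closed, so prescribing the exotic type of the reduction is a locally
closed condition on $(v,x,I)$. In particular, the fibres of $\Phi$ are locally
closed.
\end{remark}

A sequence $T\in\cQ_0\times\cdots\times\cQ_n$ has \emph{shape} $(\mu,\nu)$ if
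this is its last term. It is \emph{standard} if each term after the first is
obtained by adding one box to the preceding term. Numbering the boxes in order
of appearance identifies the standard sequences of shape $(\mu,\nu)$ with the
nonempty set $\SYB(\mu,\nu)$ of standard Young bitableaux. Finally, put
\[
b(\mu,\nu)=2\sum_{i\geq1}(i-1)(\mu_i+\nu_i)+|\nu|.
\]

\begin{theorem}[Nandakumar--Rosso--Saunders]\label{mainthm}
Let $(v,x)\in\mO_{(\mu,\nu)}$. The assignment $T\mapsto\overline{\Phi^{-1}(T)}$
is a bijection from $\SYB(\mu,\nu)$ to the set of irreducible components of
$\cC_{(v,x)}$. Every component has dimension $b(\mu,\nu)$.
\end{theorem}

\begin{example}[{cf.\ \cite[Example 2.13]{NRS}}]
Non-standard sequences do occur. If $n=2$, $x=0$ and $v\neq0$, the exotic type
is $((1,1),\varnothing)$ and $b=2$. The reduction by $\C v$ has type
$(\varnothing,(1))$, so the flags with $F_1=\C v$ have a non-standard sequence.
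They form only a curve in the two-dimensional fibre.
\end{example}

\section{Strategy of the Proof}\label{sec:strategy}

For the rest of the paper, fix $(v,x)\in\mO_{(\mu,\nu)}$ and write
\[
\cC=\cC_{(v,x)},\qquad A=\C[x]v,\qquad M=A^\perp.
\]
Both $A$ and $M$ are $x$-stable. Theorem \ref{mainthm} will follow from the
equidimensionality of $\cC$ and the next statement.

\begin{proposition}\label{prop:strata}
Let $T$ be a sequence of shape $(\mu,\nu)$. If $T$ is standard, then
$\Phi^{-1}(T)$ is irreducible of dimension $b(\mu,\nu)$. If it is not, then
$\dim\Phi^{-1}(T)<b(\mu,\nu)$.
\end{proposition}

Suppose that $n\geq1$. For $F_\bullet\in\cC$ we have
$A\subseteq F_n\subseteq F_1^\perp$, so $F_1\subseteq\ker x\cap M$. Conversely,
any line $L\subseteq\ker x\cap M$ satisfies $v\in L^\perp$ and
$xV\subseteq L^\perp$. Hence there is an isomorphism
\begin{equation}\label{eq:fibre}
\{F_\bullet\in\cC\mid F_1=L\}\xrightarrow{\ \sim\ }\cC_{(v_L,x_L)},\qquad
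F_\bullet\mapsto(F_{i+1}/L)_{0\leq i\leq2n-2},
\end{equation}
under which $\Phi$ loses its last term. For $(\mu',\nu')\in\cQ_{n-1}$, consider
the locally closed set
\[
\cB_{(\mu',\nu')}=\{L\in\P(\ker x\cap M)\mid\eType(v_L,x_L)=(\mu',\nu')\}.
\]
The inductive step is the following, which we prove in Section \ref{sec:proof}.

\begin{proposition}\label{prop:lines}
Put $d=b(\mu,\nu)-b(\mu',\nu')$. If $(\mu',\nu')$ is obtained by removing a box
from $(\mu,\nu)$, then $\cB_{(\mu',\nu')}$ is irreducible of dimension $d$. If
it is not, then $\dim\cB_{(\mu',\nu')}<d$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:strata}]
We use induction on $n$; for $n=0$ the fibre is a point. Let $T'$ be $T$ without
its last term, and let $(\mu',\nu')$ be the shape of $T'$. By \eqref{eq:fibre},
the fibre over $L$ of
\[
p:\Phi^{-1}(T)\to\cB_{(\mu',\nu')},\qquad F_\bullet\mapsto F_1,
\]
is $\Phi_{(v_L,x_L)}^{-1}(T')$. It has dimension at most $b(\mu',\nu')$, with
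equality exactly when $T'$ is standard. Adding the dimension of the base, given
by Proposition \ref{prop:lines}, proves both assertions about dimension.

Let $T$ be standard, so that the base and the fibres of $p$ are irreducible. It
is enough to show that $p$ is open. Indeed, any two nonempty open subsets of
$\Phi^{-1}(T)$ then meet a common fibre, and therefore meet each other. Fix a
symplectic space $V'$ of dimension $2n-2$, and let $\mO'\subseteq\fN(V')$ be the
orbit of type $(\mu',\nu')$. The projection
\[
\{(z,F'_\bullet)\mid z\in\mO',\ F'_\bullet\in\Phi_z^{-1}(T')\}
\longrightarrow\mO'
\]
is $\Sp(V')$-equivariant and flat over a dense open set, so it is flat. By
Remark \ref{rem:families} and \eqref{eq:fibre}, the map $p$ is, locally on its
base, the pullback of this projection along $L\mapsto(v_L,x_L)$. Any pullback of
a flat morphism of varieties is open.
\end{proof}

\section{Calculating Jordan Types}\label{sec:jordan}

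We begin with the linear algebra behind the type A argument of \cite{Spa76}.

\begin{lemma}\label{lem:typeA}
Let $x$ be a nilpotent operator on a space $W$, of Jordan type $\sigma$.
\begin{enumerate}[(a)]
\item For $a\geq1$, we have $\dim(\ker x\cap x^{a-1}W)=\sigma^t_a$.
\item Let $L\subseteq\ker x$ be a line, and let $j$ be maximal with
$L\subseteq x^{j-1}W$. Then $\Type(x,W/L)$ is $\sigma$ with column $j$ shortened
by one.
\item Let $H\subset W$ be an $x$-stable hyperplane, and let $k$ be maximal with
$\ker x^{k-1}\subseteq H$. Then $\Type(x,H)$ is $\sigma$ with column $k$
shortened by one.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
\sigma^t_a=\dim x^{a-1}W-\dim x^aW=\dim\ker x^a-\dim\ker x^{a-1}.
\]
The first equality gives (a). Passing to $W/L$ lowers the rank of $x^a$ by one
if $a<j$ and preserves it otherwise, which gives (b). Passing to $H$ lowers the
nullity of $x^a$ by one if $a\geq k$ and preserves it otherwise, which gives
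(c).
\end{proof}

\subsection{The Jordan type of $x$ on $M$}
As in \cite[Section 3]{NRS2}, number the rows of $(\mu,\nu)$ alternately, so
that their lengths are
$(c_1,c_2,c_3,c_4,\ldots)=(\mu_1,\nu_1,\mu_2,\nu_2,\ldots)$. Define
$\rho=\rho(\mu,\nu)$ by
\[
\rho_i=c_i+c_{i+1}\qquad(i\geq1).
\]
Let $e_1,e_2,\ldots$ be the unit sequences, and put $e_0=0$.

\begin{lemma}\label{lem:rho}
\leavevmode
\begin{enumerate}[(a)]
\item The sequence $\rho$ is a partition, and it determines $(\mu,\nu)$.
\item A box can be removed from row $r$ of $(\mu,\nu)$ exactly when
$\rho_r>\rho_{r+1}$. Removing it changes $\rho$ to $\rho-e_r-e_{r-1}$.
\item We have $\sum_i i\rho_i=2b(\mu,\nu)+n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the definition and the identities
$\rho_i-\rho_{i+1}=c_i-c_{i+2}$ and $c_i=\rho_i-\rho_{i+1}+\rho_{i+2}-\cdots$.
For (c), note that $\sum i\rho_i=\sum(2i-1)c_i$, while $b(\mu,\nu)=\sum(i-1)c_i$
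and $n=\sum c_i$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma 2.5]{AH}}]\label{lem:M}
We have $\Type(x,M)=\Type(x,V/A)=\rho$.
\end{lemma}

\begin{proof}
The form makes $M$ dual to $V/A$, and the two operators induced by $x$ are
transposes of each other. So it suffices to treat $V/A=(U/A)\oplus U'$, in the
notation of Theorem \ref{thm:orbits}. The blocks of $U'$ have sizes
$\lambda_i=\rho_{2i-1}$. The vectors $w_i=\sum_{h\leq i}x^{\nu_h-\nu_i}u_h$
generate $U$ over $\C[x]$, being unitriangular in the $u_i$. Since
$\nu_h+\mu_{i+1}\geq\lambda_h$ for $h>i$, they satisfy
\[
x^{\rho_{2i}}w_i=\sum_{h\leq i}x^{\nu_h+\mu_{i+1}}u_h=x^{\mu_{i+1}}v\in A.
\]
Thus $U/A$ is a quotient of a direct sum of blocks of sizes $\rho_{2i}$. Both
have dimension $n-\mu_1$, so they are isomorphic.
\end{proof}

\subsection{The effect of a reduction}
Let $L\subseteq\ker x\cap M$ be a line. Put
\[
j=\max\{a\mid L\subseteq x^{a-1}M\},\qquad
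k=\sup\{a\mid L\subseteq x^{a-1}V+A\}.
\]
Then $1\leq j\leq k$, and $k=\infty$ exactly when $L\subseteq A$. Let $r=r(L)$
be the length of column $j$ of $\rho$. By Lemmas \ref{lem:typeA}(b) and
\ref{lem:M},
\begin{equation}\label{eq:ML}
\Type(x,M/L)=\rho-e_r,\qquad j=\rho_r>\rho_{r+1}.
\end{equation}
Let $s=s(L)$ be the length of column $k$ of $\rho-e_r$, with $s=0$ if
$k=\infty$. Column $j$ of $\rho-e_r$ has length $r-1$ and $k\geq j$, so
$0\leq s\leq r-1$.

\begin{lemma}\label{lem:reduction}
If $\eType(v_L,x_L)=(\mu',\nu')$, then $\rho(\mu',\nu')=\rho-e_r-e_s$.
\end{lemma}

\begin{proof}
The perpendicular space of $\C[x_L]v_L$ in $L^\perp/L$ is
$H=(M\cap L^\perp)/L$. By Lemma \ref{lem:M} applied to the reduction,
$\rho(\mu',\nu')=\Type(x,H)$. If $L\subseteq A$, then $H=M/L$ and $s=0$, so
\eqref{eq:ML} gives the result.

Otherwise $H$ is an $x$-stable hyperplane in $M/L$. It contains the kernel of
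$x^a$ on $M/L$ exactly when every $u\in M$ with $x^au\in L$ is perpendicular to
$L$. For those $u$ with $x^au\neq0$, this is automatic by \eqref{eq:alt}. The
condition is therefore
\[
L\subseteq(M\cap\ker x^a)^\perp=A+x^aV,
\]
that is, $a\leq k-1$. By Lemma \ref{lem:typeA}(c), the type of $H$ is $\rho-e_r$
with column $k$ shortened by one.
\end{proof}

\section{Proof of Proposition \ref{prop:lines}}\label{sec:proof}

For $r>s\geq0$, let $B_{r,s}$ be the set of lines $L\subseteq\ker x\cap M$ with
$r(L)=r$ and $s(L)=s$. We may assume that
\[
\rho(\mu',\nu')=\rho-e_r-e_s
\]
for some such pair, which is then unique. For if not, $\cB_{(\mu',\nu')}$ is
empty by Lemma \ref{lem:reduction}, and $(\mu',\nu')$ is not obtained by
removing a box, by Lemma \ref{lem:rho}(b). Lemmas \ref{lem:rho} and
\ref{lem:reduction} now give
\[
\cB_{(\mu',\nu')}=B_{r,s},\qquad d=\frac{r+s-1}{2},
\]
and show that $(\mu',\nu')$ is obtained by removing a box exactly when $s=r-1$.

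\subsection{The case $s\leq r-2$}
Here $s<d$, so it is enough to prove that
\begin{equation}\label{eq:bound}
\dim B_{r,s}\leq s\qquad\text{whenever }0\leq s\leq r-2.
\end{equation}
Let $L\in B_{r,s}$. Row $s+1$ of $\rho-e_r$ has length $m=\rho_{s+1}$, and it
does not reach column $k$. Hence $k>m$, and $L$ lies in the fixed subspace
\[
E=\ker x\cap(x^mV+A).
\]
The image of $E$ in $V/A$ is killed by $x$ and lies in $x^m(V/A)$. By Lemmas
\ref{lem:typeA}(a) and \ref{lem:M}, this image has dimension at most
$\rho^t_{m+1}\leq s$. The kernel of $E\to V/A$ is $\ker x\cap A$, which has
dimension at most one because $A$ is cyclic. So $\dim\P(E)\leq s$, proving
\eqref{eq:bound}.

\subsection{The case $s=r-1$}
Here $d=r-1$ and $\rho_r>\rho_{r+1}$. By \eqref{eq:ML} and the definition of
$r(L)$, a line has $r(L)=r$ exactly when $j=\rho_r$. Thus
\[
B_{r,0}\sqcup\cdots\sqcup B_{r,r-1}
=\P(\ker x\cap x^{\rho_r-1}M)\setminus\P(\ker x\cap x^{\rho_r}M).
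\]
By Lemma \ref{lem:typeA}(a), the right side is the complement of a proper linear
subspace in $\P^{r-1}$. By \eqref{eq:bound}, every piece on the left except the
last has dimension less than $r-1$. So $B_{r,r-1}$ is dense in $\P^{r-1}$, and
is irreducible of dimension $d$. This proves Proposition \ref{prop:lines}, and
with it Proposition \ref{prop:strata}. \qed

\begin{example}
For $(\mu,\nu)=((2,2,1),(2,2))$ we have $\rho=(4,4,4,3,1)$, with corners in rows
$3$, $4$ and $5$. The lines that remove a box from $\mu_2$, $\nu_2$ and $\mu_3$
are dense in a $\P^2$, a $\P^3$ and a $\P^4$ respectively. The line $\C xv$ has
$(r,s)=(3,0)$. It gives the partition $(4,4,3,3,1)$, that is, the exotic type
$((1,1,1),(3,2))$. For this type $d=1$, while $B_{3,0}$ is a point.
\end{example}

\section{Pencils of Flags and the Main Theorem}\label{sec:pencils}

It remains to rule out components of dimension less than $b(\mu,\nu)$. We adapt
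the method of \cite{Spa77}, working inside $\cC$ throughout.

For $1\leq i\leq2n-1$, forgetting $F_i$ and $F_{2n-i}=F_i^\perp$ defines a
$\P^1$-bundle $q_i$ from $\cF(V)$ to a variety of partial flags. We call its
fibres \emph{$i$-pencils}. In the $i$-pencil through $F_\bullet$, the $i$-th
space runs over all $i$-dimensional spaces between $F_{i-1}$ and $F_{i+1}$. Let
$D_i$ be the union of the $i$-pencils that are contained in $\cC$.

\begin{lemma}\label{lem:D}
A flag $F_\bullet\in\cC$ lies in $D_i$ if and only if
\[
xF_{i+1}\subseteq F_{i-1}\quad(\text{when }i\neq n),\qquad
v\in F_{n-1}\quad(\text{when }i=n).
\]
In particular, $D_i$ is locally cut out in $\cC$ by one equation.
\end{lemma}

\begin{proof}
The conditions are necessary, because the $i$-th spaces of the flags in the
pencil intersect in $F_{i-1}$. Conversely, $xF_{i+1}\subseteq F_{i-1}$ implies
$xF_{2n-i+1}\subseteq F_{2n-i-1}$ by self-adjointness, so the conditions
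involving $x$ hold along the whole pencil. This settles the case $i\neq n$. For
$i=n$, the condition $v\in F_{n-1}$ takes care of $v$, and
$xF_{n+1}\subseteq F_{n-1}$ is automatic. To see this, write
$F_{n+1}=F_n+\C u$. The vector $xu\in F_n$ is perpendicular to $F_n$, and to $u$
by \eqref{eq:alt}, so it lies in $F_{n+1}^\perp=F_{n-1}$.

Thus $D_i$ is the zero set of a section of a line bundle on $\cC$: the section
of $\Hom(F_{i+1}/F_i,F_i/F_{i-1})$ given by $x$ if $i\neq n$, and the section of
$F_n/F_{n-1}$ given by $v$ if $i=n$.
\end{proof}

\begin{lemma}\label{lem:chain}
Any two flags $F_\bullet,G_\bullet\in\cC$ are joined by a chain of pencils
contained in $\cC$.
\end{lemma}

\begin{proof}
We use induction on $n$, with nothing to prove for $n=0$. Put $L=G_1$, and let
$i$ be maximal with $L\not\subseteq F_i$. Suppose that $i\geq1$. Then
$F_{i+1}=F_i+L$, so $xF_{i+1}=xF_i\subseteq F_{i-1}$. If $i=n$, we also have
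$v\in F_n\cap L^\perp=F_{n+1}^\perp=F_{n-1}$. By Lemma \ref{lem:D}, the
$i$-pencil through $F_\bullet$ lies in $\cC$. Move along it to the flag whose
$i$-th space is $F_{i-1}+L$. This lowers $i$, so after finitely many moves we
have $F_1=L$. Now apply the inductive hypothesis to $\cC_{(v_L,x_L)}$, whose
pencils are pencils in $\cC$ under \eqref{eq:fibre}.
\end{proof}

\begin{proposition}\label{prop:pure}
The variety $\cC$ is equidimensional.
\end{proposition}

\begin{proof}
Let $\delta(F_\bullet)$ be the largest dimension of a component of $\cC$ through
$F_\bullet$. Each component has a point lying on no other, so we must show that
$\delta$ is constant. By Lemma \ref{lem:chain} and symmetry, it suffices to show
that $\delta(G_\bullet)\geq\delta(F_\bullet)$ when the two flags lie on an
$i$-pencil contained in $\cC$.

Let $X$ be a component of $\cC$ through $F_\bullet$ of dimension
$\delta(F_\bullet)$, and let $Y$ be a component of $X\cap D_i$ through
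$F_\bullet$. By Lemma \ref{lem:D} and Krull's principal ideal theorem,
$\dim Y\geq\dim X-1$. The set $Z=q_i^{-1}(q_i(Y))$ is closed and irreducible,
lies in $\cC$, and contains both $Y$ and $G_\bullet$. If $Z=Y$, then
$G_\bullet\in X$. If $Z\neq Y$, then $\dim Z\geq\dim Y+1\geq\dim X$. In both
cases $\delta(G_\bullet)\geq\dim X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The fibre $\cC$ is the disjoint union of the finitely many locally closed sets
$\Phi^{-1}(T)$. By Proposition \ref{prop:strata} it has dimension $b(\mu,\nu)$,
and $\overline{\Phi^{-1}(T)}$ is a component for each standard $T$. These
components are distinct, since each $\Phi^{-1}(T)$ is open and dense in its
closure. The flags with non-standard sequences form a set of dimension less than
$b(\mu,\nu)$. Any further component would have a dense open subset inside this
set, contrary to Proposition \ref{prop:pure}.
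\end{proof}

\section{Further Directions}

Rosso and Saunders \cite[Conjecture 2.19]{RS} predict that, for partial flags,
the components of top dimension are indexed by semistandard bitableaux. It would
be interesting to extend the count of Section \ref{sec:proof} from lines to
isotropic subspaces of $\ker x\cap M$, with that conjecture in view. Proposition
\ref{prop:pure} cannot be extended in the same way, since they show that the
varieties in question need not be equidimensional.

\end{document}
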